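\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The spectral edge of sparse Gaussian networks]{Poisson statistics and localization at the spectral edge of sparse Gaussian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place independent standard Gaussian weights on the edges of the Erd\H{o}s--R\'enyi graph $\mathcal G_{n,d/n}$. For fixed $d$, Ganguly and Nam showed that the largest eigenvalue $\lambda_1$ is $(1+o(1))\sqrt{2\log n}$ and found its large deviation exponents. We determine the fluctuations of the extreme eigenvalues and the shape of their eigenvectors. The results hold for every average degree from a positive constant up to $b\log n$, for any $b<b_*\approx 9.08$, the value at which these eigenvalues meet the bulk.
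\begin{enumerate}
\item (Poisson statistics): With an explicit centering and scaling, the extreme eigenvalues converge to a Poisson process of intensity $e^{-t}dt$. For fixed $d$,
$$\lambda_1^2-2\log n-3(2d^2\log n)^{1/3}+\tfrac53\log\log n$$
converges to a Gumbel law, which we identify.
\item (Localization): Each leading eigenvector decays exponentially around a single vertex, with an explicit profile. For $d=o(\log n)$, this vertex has degree $(1+o(1))(2d^2\log n)^{1/3}$.
\end{enumerate}
The proof uses a resolvent inequality that resembles the Ganguly--Nam bound on the largest eigenvalue of a network by its Frobenius norm. On trees, that bound has many extremizers and near-extremizers. We compute its defect and weigh it against entropy, which singles out one of them.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
The limiting law of the extreme eigenvalues is one of the basic questions about a random matrix ensemble. For Wigner matrices with light tails it is the Tracy--Widom law \cite{Sos99}. For heavy tails, the extreme eigenvalues follow the largest entries and form a Poisson process \cite{Sos04}, and this persists for sparse matrices \cite{AT}. Sparsity can also produce Poisson statistics when the tails are light. The mechanism is then less direct, since no single entry is responsible for an extreme eigenvalue.

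Most is known for the adjacency matrix of the Erd\H{o}s--R\'enyi graph $\mathcal G_{n,d/n}$. Krivelevich and Sudakov \cite{KS} related its largest eigenvalue to the maximum degree. Alt, Ducatez and Knowles \cite{ADK21} and Tikhomirov and Youssef \cite{TY} located the extreme eigenvalues to first order when $d$ is of order $\log n$, also allowing bounded weights. Poisson statistics and localization at the edge were then proved in \cite{ADK23}, from $d\gg(\log\log n)^4$ up to the critical multiple of $\log n$. Hiesmayr and McKenzie \cite{HM} treated constant $d$. See also \cite{BK} for recent work on eigenvectors of inhomogeneous graphs. The fluctuation results \cite{ADK23,HM} concern unweighted graphs, whose extreme eigenvalues are read off from the sizes of small balls.

For weights with unbounded light tails, work has concentrated on first order asymptotics and large deviations. Ganguly and Nam \cite{GN} studied Gaussian weights with $d$ fixed. They found the exponents of both tails of $\lambda_1$ and deduced that $\lambda_1/\sqrt{\log n}\to\sqrt2$. Weibull weights were treated in \cite{GHN}, and the regime $d\gg\log n$ in \cite{AB}. To our knowledge, no limit law for $\lambda_1$ was known for Gaussian weights at any $d=O(\log n)$.

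The main tool of \cite{GN} also shows where the difficulty lies. By a reduction to the Motzkin--Straus theorem \cite{MS}, they prove that a network $A$ with clique number $\omega$ satisfies $\lambda_1(A)^2\le(1-1/\omega)\|A\|_F^2$. For a tree with edge weights $W_e$, this reads
\begin{equation}\label{eq:GN}
\lambda_1^2\le\sum_eW_e^2 .
\end{equation}
A spectral event is thereby turned into a chi-square event. Now every star attains equality in \eqref{eq:GN}, including a single edge, and two stars joined by a heavy edge nearly do. For fixed $d$, all these structures reach the level $\sqrt{2\log n}$ with probability $n^{-1+o(1)}$ per vertex. A limit law requires deciding among them, and then computing the probability up to a factor $1+o(1)$. This article does both.

\subsection{Setup and main results}
Let $X$ be the adjacency matrix of $G\sim\mathcal G_{n,d/n}$. Let $Y$ be an independent symmetric matrix whose entries above the diagonal are i.i.d.\ standard Gaussians, and put $Z_{ij}=X_{ij}Y_{ij}$, with $Z_{ii}=0$. The eigenvalues of $Z$ are $\lambda_1\ge\dots\ge\lambda_n$.

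For $\sigma\ge1$, write $a=\sigma^{1/3}$ and
$$
J(\sigma):=\frac\sigma2-\frac{3a}2+1,\qquad \theta(\sigma):=J'(\sigma)=\frac{1-a^{-2}}2,\qquad b_*:=\frac1{J(2)}\approx9.08 .
$$
Throughout, we fix $d_0>0$ and $0<b<b_*$ and assume that $d=d_n$ satisfies
\begin{equation}\label{eq:range}
d_0\le d\le b\log n .
\end{equation}
For $\sigma>2$, define
$$
\Upsilon(\sigma):=\frac{3a(a^2-1)}{8(\sigma-1)^2}\Big(3a^2+1+\frac4{\sigma-2}\Big),\qquad
\Xi(\sigma):=\frac{n\,e^{-dJ(\sigma)+\Upsilon(\sigma)}}{\theta(\sigma)\sqrt{6\pi da^5}} .
$$
Let $\sigma_n$ be the largest solution of $\Xi(\sigma)=1$. The centering and scaling are
$$
y_n:=\frac{d\sigma_n^2}{\sigma_n-1},\qquad \gamma_n:=\frac{\theta(\sigma_n)(\sigma_n-1)^2}{\sigma_n(\sigma_n-2)} .
$$

\begin{theorem}[Poisson statistics]\label{thm:main}
Assume \eqref{eq:range}. Let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $e^{-t}dt$. For each fixed $j$,
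$$
\big(\gamma_n(\lambda_i^2-y_n)\big)_{1\le i\le j}\longrightarrow(\xi_i)_{1\le i\le j}\quad\text{in distribution}.
$$
Moreover, $\gamma_n(\lambda_i^2-\lambda_{n+1-i}^2)\to0$ in probability for each fixed $i$.
\end{theorem}

In the whole range, $y_n$ is of order $\log n$ and $\gamma_n$ is of order one. Thus $\lambda_1$ and $\|Z\|$ fluctuate on the scale $(\log n)^{-1/2}$. For fixed $d$, the centering has a closed form.

\begin{corollary}[Gumbel law at constant average degree]\label{cor:fixed}
Fix $d>0$ and set
$$
y_n^\circ:=2\log n+3(2d^2\log n)^{1/3}-\frac53\log(2\log n)-d+\frac23\log d-\log\frac{3\pi}2 .
$$
Then $\P(\lambda_1^2\le y_n^\circ+2t)\to\exp(-e^{-t})$ for every $t\in\R$.
\end{corollary}

\begin{remark}[Comparison with the largest entry]
For fixed $d$, the largest $Z_{ij}^2$ is $2\log n-\log\log n+O_\P(1)$. It agrees with $\lambda_1^2$ to first order, but falls short of it by a multiple of $(\log n)^{1/3}$.
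\end{remark}

The next result describes the structure that does produce the extreme eigenvalues.

\begin{theorem}[Localization of the leading eigenvectors]\label{thm:vec}
Assume \eqref{eq:range}, fix $i$, and let $\mathbf w$ be a unit eigenvector of $\lambda_i$. There is a random vertex $v$ with the following properties, where distances are taken in $G$.
\begin{enumerate}
\item $\deg(v)=(1+o_\P(1))\,d\sigma_n^{1/3}$ and $\sum_jZ_{vj}^2=(1+o_\P(1))\,d\sigma_n$.
\item For each fixed $r\ge1$,
$$
\mathbf w(v)^2=\frac{\sigma_n-2}{2(\sigma_n-1)}+o_\P(1),\qquad
\sum_{\operatorname{dist}(j,v)=r}\mathbf w(j)^2=\frac{\sigma_n(\sigma_n-2)}{2(\sigma_n-1)^{r+1}}+o_\P(1).
$$
\item With probability tending to one, $\sum_{\operatorname{dist}(j,v)>r}\mathbf w(j)^2\le Ce^{-cr}$ for all $r\le\sqrt{\log n}$. Here $c,C>0$ depend only on $d_0$ and $b$.
\end{enumerate}
\end{theorem}

If $d=o(\log n)$, then $d\sigma_n\sim2\log n$ and $\sigma_n\to\infty$. The eigenvector then lives on a star with about $(2d^2\log n)^{1/3}$ edges, with half of its mass at the center. If $d/\log n$ tends to $b$, then $\sigma_n$ tends to the solution of $bJ(\sigma)=1$. As $b\uparrow b_*$, this solution tends to $2$, which corresponds to the bulk edge $2\sqrt d$. We do not treat $b\ge b_*$.

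\subsection{Organization of the article}
Section \ref{s:ideas} outlines the argument and fixes notation. Section \ref{s:tree} contains the deterministic results on trees, and Section \ref{s:GW} the tail estimates on the Galton--Watson tree. Section \ref{s:net} transfers these to $Z$. Theorem \ref{thm:main} and Corollary \ref{cor:fixed} are proved in Section \ref{s:poisson}, and Theorem \ref{thm:vec} in Section \ref{s:vec}. Two computations are deferred to the appendix.

\section{Key ideas of the proofs}\label{s:ideas}
We count the eigenvalues above a level $x$ close to $\sqrt{y_n}$.

\medskip\noindent
\textit{Reduction to trees:} As in \cite{GN}, we split the network into a part whose norm is too small to matter and a rare part that breaks into small clusters. Our splitting is by vertices, since truncating the entries alone does not shatter the graph when $d$ is of order $\log n$. The first part is controlled through the nonbacktracking matrix, following \cite{BBK,ADK21}. It follows that every eigenvalue near $x$ comes from a small tree.

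\medskip\noindent
\textit{The defect in the Frobenius bound:} Consider two stars whose squared weights sum to $u$ and $u'$, with their centers joined by an edge of weight $W$. The largest eigenvalue $\lambda$ satisfies
$$W^2+u+u'=\lambda^2+uu'/\lambda^2 .$$
So \eqref{eq:GN} holds with the defect $uu'/\lambda^2$. A relation of the same form holds across an edge of any tree, once $u$ and $u'$ are replaced by quantities that we call \emph{loads}. These are rescaled variables of the usual resolvent recursion on a tree \cite{AAT}.

\medskip\noindent
\textit{Defect against entropy:} For fixed $d$, a star has total squared weight $u$ with probability roughly $\exp(-u/2+\frac32(d^2u)^{1/3})$. The second term is the entropy gained by spreading the weight over many edges. It is concave, so it favors two stars over one, whereas the defect favors one. Lemma \ref{lem:star} shows that the defect always prevails.

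\medskip\noindent
\textit{Sharp asymptotics:} Once the competitors are excluded, the load at the center of the star is a compound Poisson variable. We find its tail by tilting and a local limit theorem, as in \cite{BR}. The randomness of the deeper levels of the tree contributes the factor $e^{\Upsilon}$.

\medskip\noindent
\textit{Notation:} Put $L=\log n$ and $R=\lfloor\sqrt L\rfloor$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d_0$ and $b$. We use a small fixed parameter $\eta>0$, and write $c_\eta$ for positive constants that also depend on it. We always take $n$ large, and ``whp'' means with probability tending to one.

The function $\Upsilon$ is bounded and $J(\sigma)\asymp\sigma$ on $[2+c,\infty)$. Since $b<b_*$, we have $\Xi(2+c)\to\infty$ for some $c>0$. Hence $\sigma_n$ exists, $\sigma_n\ge2+c$, and $dJ(\sigma_n)=L+O(\log L)$. Given a fixed $t\in\R$, we set
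\begin{gather*}
\sigma=\sigma_n+\frac t{d\,\theta(\sigma_n)},\qquad a=\sigma^{1/3},\qquad\theta=\theta(\sigma),\qquad k=da,\qquad I=dJ(\sigma),\\
D=d(\sigma-1),\qquad x=x(t)=\frac{D+d}{\sqrt D}.
\end{gather*}
Then
\begin{equation}\label{eq:sizes}
\begin{gathered}
d\le(1-c)D,\qquad ka^2=D+d\asymp D\asymp x^2\asymp L,\\
k\ge cL^{1/3},\qquad \theta\ge c,\qquad I=L+O(\log L).
\end{gathered}
\end{equation}
In particular, $L^Ce^{-I-c_\eta k}=o(1/n)$. Since $\sigma/\sigma_n\to1$ and $x^2=d\sigma^2/(\sigma-1)$, Taylor's formula gives
\begin{equation}\label{eq:window}
\Xi(\sigma)\to e^{-t},\qquad\gamma_n(x(t)^2-y_n)\to t .
\end{equation}

\section{Spectral theory of weighted trees}\label{s:tree}

\subsection{Loads and the defect in the Frobenius bound}
Let $A$ be the matrix of a finite rooted tree with weights $W_{vj}$. Starting from the leaves, define the \emph{load} of a vertex by
\begin{equation}\label{eq:load}
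U_v=-d+\sum_{j\text{ child of }v}\frac{D\,W_{vj}^2}{D-U_j},
\end{equation}
as long as all children have load less than $D$. If we apply Gaussian elimination to $x-A$ from the leaves, the pivot at $v$ is $(D-U_v)/\sqrt D$. Therefore
\begin{equation}\label{eq:pd}
\lambda_1(A)<x\quad\Longleftrightarrow\quad U_v<D\text{ for every }v .
\end{equation}

\begin{proposition}[Frobenius bound with defect]\label{prop:defect}
Every finite weighted tree with largest eigenvalue at least $x$ has a subtree $T$ and a vertex $v\in T$ with the following properties. If $T$ is rooted at $v$, then $U_v\ge D$ and all other loads are less than $D$. For a child $j$ of $v$, let $u'=U_j$, and let $u$ be the load of $v$ after the branch of $j$ is deleted. Then $u'\le u<D$ and
\begin{equation}\label{eq:defect}
W_{vj}^2+u+u'\ge D+\frac{uu'}D,\qquad\text{that is,}\qquad W_{vj}^2\ge\frac{(D-u)(D-u')}D .
\end{equation}
\end{proposition}

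\begin{proof}
Let $T$ be a minimal subtree with largest eigenvalue at least $x$. Deleting an edge of $T$ leaves two trees, which we root at the endpoints of that edge. By minimality and \eqref{eq:pd}, all their loads are less than $D$. Orient the edge towards the endpoint with the larger load, breaking ties arbitrarily. A finite oriented tree has a vertex $v$ with no outgoing edge, and at this vertex $u'\le u$ for every child. By \eqref{eq:pd}, $U_v=u+DW_{vj}^2/(D-u')\ge D$, which is \eqref{eq:defect}.
\end{proof}

The terms of \eqref{eq:load} have heavy tails, so we will work with a capped version. Put
$$\theta_0=\tfrac23\theta,\qquad K=2\theta_0D,\qquad\text{so that }K/a^2\asymp k .$$
On a rooted tree, define the \emph{capped load} $\widehat U_v$ to be $0$ at depth $R$. At smaller depths, set
\begin{gather*}
\zeta_j=\begin{cases}\dfrac{DW_{vj}^2}{D-\widehat U_j}&\text{if $\widehat U_j<\infty$ and this value is at most $K$},\\ \infty&\text{otherwise},\end{cases}\\
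V_v=-d+\sum_{j\text{ child of }v}\zeta_j,\qquad
\widehat U_v=\begin{cases}V_v&\text{if }V_v<D,\\ \infty&\text{otherwise}.\end{cases}
\end{gather*}
Write $V$ for the value of $V_v$ at the root $v$. We call the root a \emph{center} if $D\le V<\infty$. We call it a \emph{candidate} if $V\ge D$ and every child $j$ satisfies
\begin{equation}\label{eq:cand}
W_{vj}^2\ge\frac{(D-u_j)_+\,\big(D-\min(u_j,\widehat U_j)\big)_+}D .
\end{equation}
Here $u_j$ is the capped load of the root after the branch of $j$ is deleted.

\begin{corollary}\label{cor:cand}
Let $T$ and $v$ be as in Proposition \ref{prop:defect}. If $T$ lies at depths less than $R$ in a larger tree rooted at $v$, then $v$ is a candidate in that tree.
\end{corollary}

\begin{proof}
Adding branches and capping can only increase loads. This gives $V\ge D$, and it turns \eqref{eq:defect} with $u'\le u$ into \eqref{eq:cand} for $j\in T$. For $j\notin T$ we have $u_j=\infty$, so \eqref{eq:cand} is trivial.
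\end{proof}

\subsection{Optimality of a single star}
A sum of Poisson$(d)$ many squared standard Gaussians, centered at its mean, has log-Laplace transform
$$\psi(h)=d\big((1-2h)^{-1/2}-1-h\big).$$
For $0\le u\le D$, its rate function is
$$\cI(u):=\max_{0\le h\le\theta}\big(hu-\psi(h)\big)=dJ(1+u/d),\qquad\text{with }\ \cI(D)=\theta D-\psi(\theta)=I .$$
The cost of realizing \eqref{eq:defect} with loads $u$ and $u'$ will be
$$F(u,u'):=\frac{(D-u)(D-u')}{2D}+\cI(u)+\cI(u').$$

\begin{lemma}\label{lem:star}
We have $F\ge I$ on $[0,D]^2$. If $0\le u'\le u\le D-K$, then $F(u,u')\ge I+ck$.
\end{lemma}

\begin{proof}
Let $g(s)=(1+s)^3-1$. Write $u=dg(\alpha)$, $u'=dg(\alpha')$ and $D=dg(\tau)$, so that $\tau=a-1$. Put $\rho=\alpha+\alpha'-\tau$. Since $\cI(u)=u/2-3d\alpha/2$,
\begin{equation}\label{eq:FI}
\frac2d\big(F(u,u')-I\big)=\frac{g(\alpha)g(\alpha')}{g(\tau)}-3\rho .
\end{equation}
This is nonnegative if $\rho\le0$. The function $g$ is log-concave on $(0,\infty)$, because
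$$(\log g)''(s)=-\frac1{s^2}-\frac{2s^2+6s+3}{(s^2+3s+3)^2}.$$
If $\rho>0$, then $\alpha,\alpha'\in[\rho,\tau]$ and $\alpha+\alpha'=\rho+\tau$, so $g(\alpha)g(\alpha')\ge g(\rho)g(\tau)$. In this case \eqref{eq:FI} is at least $g(\rho)-3\rho\ge3\rho^2$. This proves the first claim.

For the second, $a\ge2^{1/3}$ gives $\tau\ge1/4$, $d\tau\ge k/5$ and $D-K=D(\frac13+\frac2{3a^2})\le\frac45D$. We have $g(s\tau)\ge s^3g(\tau)$ for $0\le s\le1$, and hence $\alpha\le0.93\,\tau$. It suffices to bound \eqref{eq:FI} below by $c\tau$.

If $\alpha'\le0.03\,\tau$, then $-3\rho\ge0.12\,\tau$. Otherwise the first term of \eqref{eq:FI} is at least $c_1g(\tau)\ge3c_1\tau$, where $c_1=0.03^6$. This suffices when $\rho\le c_1\tau/2$. When $\rho>c_1\tau/2$, we use the lower bound $3\rho^2\ge c\tau$.
\end{proof}

The cap $K$ was chosen to make the following two inequalities hold. They are checked in the appendix.

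\begin{lemma}\label{lem:cap}
We have $K/2-\psi(\theta_0)\ge\frac23I$, and $\psi\big(\frac z{2D}\big)\le\frac z{4a^2}$ for $0\le z\le K$.
\end{lemma}

\subsection{A center in a typical background}
Let $S_v$ be the sum of the squared weights of the edges at $v$. We call $v$ \emph{typical} if $|S_v-d|\le\eta L$ and each of these squared weights is at most $\eta^3L$. Otherwise $v$ is \emph{atypical}.

\begin{lemma}\label{lem:background}
Let $\eta$ be small. Suppose that the root $v$ of a tree is a center and that all vertices at depths $1,\dots,R-1$ are typical. Then $S_v=(1+O(\eta))(V+d)$, and $v$ is atypical.

Suppose also that $V\le D+\eta L$, and let $A$ be the matrix of the tree up to depth $R$. Then there is a vector $f$ with $f(v)=1$ such that
$$\langle f,(x-A)f\rangle\le e^{-cR},\qquad\|(x-A)f\|\le C\eta\sqrt L .$$
The masses $M_r=\sum_{\operatorname{depth}(j)=r}f(j)^2$ satisfy
\begin{equation}\label{eq:masses}
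M_1=\frac\sigma{\sigma-1}+O(\eta),\qquad M_{r+1}=\Big(\frac1{\sigma-1}+O(\eta)\Big)M_r\quad(1\le r<R).
\end{equation}
\end{lemma}

\begin{proof}
Since $V<\infty$, all capped loads below the root are finite and obey \eqref{eq:load}. At a typical vertex, the squared weights of the edges to its children sum to within $2\eta L$ of $d$. If its children satisfy $|\widehat U_j|\le\e D$, its own capped load is therefore at most $(d\e+2\eta L)/(1-\e)$ in absolute value. By \eqref{eq:sizes}, this is at most $\e D$ when $\e=C\eta$, with $C$ large and $\eta$ small. By induction, $|\widehat U_j|\le C\eta D$ for all $j\ne v$. This gives the formula for $S_v$, and then $S_v>d+\eta L$ because $V\ge D$.

For a vertex $j$ with parent $j'$, define $f(j)=\sqrt D\,W_{j'j}f(j')/(D-\widehat U_j)$. Then $f(j)^2=(1+O(\eta))W_{j'j}^2f(j')^2/D$, which gives \eqref{eq:masses}. In particular, $M_R\le Ce^{-cR}$. The vector $(x-A)f$ equals $(D-V)/\sqrt D\le0$ at the root, vanishes at depths $1,\dots,R-1$, and equals $df/\sqrt D$ at depth $R$. Both estimates follow.
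\end{proof}

\section{Tail estimates on the Galton--Watson tree}\label{s:GW}
In this section, the tree is a Galton--Watson tree with Poisson$(d)$ offspring and standard Gaussian weights. For $0\le\ell\le R$, let $V^{(\ell)}$ and $U^{(\ell)}$ have the laws of $V_j$ and $\widehat U_j$ at a vertex $j$ of depth $R-\ell$, with $V^{(0)}=U^{(0)}=0$.

Let $f_0(z)=(2\pi z)^{-1/2}e^{-z/2}$ be the density of a squared Gaussian. The finite part of the law of $\zeta_j$ has density $f_0\chi_\ell$, where
\begin{equation}\label{eq:chi}
\chi_\ell(z)=\mathbf 1_{z\le K}\ \E\Big[\big(1-U^{(\ell)}/D\big)^{1/2}e^{zU^{(\ell)}/(2D)};\ U^{(\ell)}<\infty\Big].
\end{equation}
Conditionally on being finite, $V^{(\ell+1)}+d$ is compound Poisson with intensity $d\,f_0\chi_\ell$.

The next lemma says that the capped loads behave almost like centered sums of squared Gaussians. Its proof is an induction on $\ell$ and is given in the appendix. Put
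$$\Omega(z)=(1+z/a^2)^6e^{z/(4a^2)} .$$

\begin{lemma}\label{lem:load}
Uniformly in $0\le\ell\le R$, $0\le h\le\theta$ and $z\ge0$,
\begin{align}
\P(U^{(\ell)}=\infty)&\le e^{-2I/3+o(L)},\label{eq:fail}\\
\E[e^{hV^{(\ell)}};V^{(\ell)}<\infty]&\le Ce^{\psi(h)},\label{eq:mgf}\\
|\chi_\ell(z)-1|&\le C\,\Omega(z)/k.\label{eq:chibound}
\end{align}
At the root,
\begin{equation}\label{eq:sharpmgf}
\E[e^{\theta V};V<\infty]=e^{\psi(\theta)+\Upsilon(\sigma)+o(1)} .
\end{equation}
\end{lemma}

We record two consequences of \eqref{eq:mgf}. Let $U=U^{(\ell)}$, and let $W$ be an independent standard Gaussian. By Markov's inequality, the bound $\P(W^2\ge s)\le e^{-s/2}$ and Lemma \ref{lem:cap},
\begin{gather}
\P(u\le U<\infty)\le Ce^{-\cI(u)}\qquad(0\le u\le D),\label{eq:tail}\\
\P\big(U<\infty,\ W^2>K(1-U/D)\big)\le Ce^{-K/2+\psi(\theta_0)}\le Ce^{-2I/3}.\label{eq:big}
\end{gather}

\subsection{The probability of a center}

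\begin{proposition}\label{prop:center}
The root is a center with probability $(e^{-t}+o(1))/n$. With probability $o(1/n)$, it is a center and in addition one of the following occurs:
\begin{enumerate}
\item $V>D+\eta L$;
\item its degree differs from $k$ by more than $\eta k$;
\item some vertex at a depth between $1$ and $3R$ is atypical.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde\P$ have density proportional to $e^{\theta V}\mathbf 1_{V<\infty}$ with respect to $\P$. By \eqref{eq:sharpmgf}, every event $\mathcal A$ satisfies
\begin{equation}\label{eq:tilt}
\P(D\le V<\infty,\ \mathcal A)=e^{-I+\Upsilon(\sigma)+o(1)}\ \widetilde\E\big[e^{-\theta(V-D)};\ V\ge D,\ \mathcal A\big].
\end{equation}
Under $\widetilde\P$, the variable $\Sigma=(V+d)/a^2$ is compound Poisson with intensity $kf_0(s)\chi_{R-1}(a^2s)\,ds$. By \eqref{eq:chibound}, it has mean $k+O(1)$, variance $3k+O(1)$ and third cumulant $O(k)$. Hence
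$$\frac{\Sigma-k}{\sqrt{3k}}=\frac{V-D}{a^2\sqrt{3k}}$$
converges in distribution to a standard Gaussian.

We need a local form of this convergence. The intensity dominates $ck$ times Lebesgue measure on $[1,2]$. Let $N$ be the Poisson$(ck)$ number of jumps coming from this component, so that $\widetilde\P(N<2)\le e^{-ck}$ after decreasing $c$. The characteristic function of the uniform law on $[1,2]$ has modulus $|2\sin(\xi/2)/\xi|$. Averaging its $N$th power gives
$$
\big|\widetilde\E[e^{\mathrm i\xi\Sigma};N\ge2]\big|\le\begin{cases}e^{-ck\xi^2},&|\xi|\le1,\\ Ce^{-ck}\xi^{-2},&|\xi|>1.\end{cases}
$$
By Fourier inversion, the density of $(\Sigma-k)/\sqrt{3k}$ on $\{N\ge2\}$ converges uniformly to the Gaussian density. Therefore
$$\widetilde\E[e^{-\theta(V-D)};V\ge D]=\frac{1+o(1)}{\theta a^2\sqrt{6\pi k}} .$$
Since $a^4k=da^5$, the first claim follows from \eqref{eq:tilt} and \eqref{eq:window}.

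For (1), the expectation in \eqref{eq:tilt} is at most $e^{-\theta\eta L}$. For (2), it is at most $2e^{-c_\eta k}$, because under $\widetilde\P$ the degree is Poisson with mean $k+O(1)$.

For (3), Chernoff's bound and the Gaussian tail show that a given vertex is atypical with probability at most $n^{-c_\eta}$. Let $\mathcal Q$ be the event that the branch of a given child $j$, including $j$ itself, contains an atypical vertex of depth at most $3R$. As $(1+d)^{3R}=n^{o(1)}$, we have $\P(\mathcal Q)\le n^{-\e}$ for some $\e=\e(\eta)>0$. Splitting at $\zeta_j=\e L$ and using \eqref{eq:chibound},
$$\E[e^{\theta\zeta_j};\zeta_j<\infty,\mathcal Q]\le n^{-\e/2}+C\int_{\e L}^\infty e^{\theta z}f_0(z)\Omega(z)\,dz\le n^{-\e/2}+Cae^{-\e L/(8a^2)}\le e^{-c_\eta k}.$$
Now sum over the children $j$. By the Mecke formula, the remaining children form an independent copy of the original Poisson family. Markov's inequality and \eqref{eq:mgf} then bound the probability in (3) by $Cd\,e^{-I-c_\eta k}=o(1/n)$.
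\end{proof}

\subsection{Excluding the competing structures}

\begin{proposition}\label{prop:compete}
The probability that the root is a candidate but not a center is $o(1/n)$.
\end{proposition}

\begin{proof}
On this event $V=\infty$, so some child has $\zeta_j=\infty$ and satisfies \eqref{eq:cand}. Let $U\sim U^{(R)}$, $U'\sim U^{(R-1)}$ and a standard Gaussian $W$ be independent. By the Mecke formula, the probability is at most $d$ times the probability that
$$W^2\ge\frac{(D-U)_+(D-\min(U,U'))_+}D$$
and that either $U'=\infty$ or $W^2>K(1-U'/D)$. We distinguish three cases.

\textit{Case 1: $U'=\infty$.} The remaining condition is $W^2\ge(D-U)_+^2/D$. Decompose according to the integer part $i$ of $U_+$. By \eqref{eq:tail} and Lemma \ref{lem:star}, this condition has probability at most
$$\P(U=\infty)+C\sum_{0\le i\le D}e^{-\cI(i)-(D-i)^2/(2D)}\le\P(U=\infty)+C\sum_{0\le i\le D}e^{-F(i,i)/2}\le e^{-I/2+o(L)} .$$
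By \eqref{eq:fail}, this case contributes at most $e^{-7I/6+o(L)}$.

\textit{Case 2: $U'<\infty$ and $U\ge D-K$.} By \eqref{eq:fail} and \eqref{eq:mgf}, $\P(U\ge D-K)\le Ce^{-I+\theta K}+e^{-2I/3+o(L)}$. Multiply this by \eqref{eq:big}, and use $\frac12-\theta=\frac1{2a^2}$ together with $\psi(\theta_0)\le\frac K{4a^2}$. The contribution is at most
$$Ce^{-I-K/(4a^2)}+e^{-4I/3+o(L)}\le e^{-I-ck}.$$

\textit{Case 3: $U'<\infty$ and $U<D-K$.} Decompose according to the integer parts $i$ of $U_+$ and $i'$ of $\min(U,U')_+$. By \eqref{eq:tail} and the second part of Lemma \ref{lem:star}, the contribution is at most
$$C\sum_{0\le i'\le i\le D-K}e^{-F(i,i')}\le CL^2e^{-I-ck}.$$
After multiplication by $d$, each of the three contributions is $o(1/n)$.
\end{proof}

\section{From the network to trees}\label{s:net}
Write $Z_Q$ for the principal submatrix of $Z$ on a vertex set $Q$. Write $B_r(v)$ for the subgraph of $G$ induced by the vertices within distance $r$ of $v$. Whp all degrees are at most $L^2$ and all weights are at most $C\sqrt L$ in absolute value, so that $\|Z\|\le L^3$.

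\subsection{The typical part of the network}
We use two results of Benaych-Georges, Bordenave and Knowles \cite[Theorem 2.5 and Lemma 4.1]{BBK}. The nonbacktracking matrix of a real symmetric $n\times n$ matrix $H$ is $\mathsf B_{(i,j),(i',j')}=H_{i'j'}\mathbf 1_{j=i'}\mathbf 1_{i\ne j'}$.
\begin{itemize}
\item Suppose that the entries of $H$ on and above the diagonal are independent and centered, with $\E H_{ij}^2\le1/n$ and $|H_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Then the spectral radius of $\mathsf B$ is at least $1+\e$ with probability at most $Cn^{3-cq\log(1+\e)}$, for universal $c,C>0$.
\item A number $s>\max|H_{ij}|$ is an eigenvalue of $\mathsf B$ if and only if $M(s)-H(s)$ is singular. Here $H(s)_{ij}=sH_{ij}/(s^2-H_{ij}^2)$, and $M(s)$ is diagonal with $M(s)_{ii}=1+\sum_jH_{ij}^2/(s^2-H_{ij}^2)$.
\end{itemize}

\begin{lemma}\label{lem:typ}
Let $\mathcal T$ be the set of typical vertices. If $\eta$ is small enough, then whp $\|Z_{\mathcal T}\|\le(1-c)x$.
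\end{lemma}

\begin{proof}
Apply the above to $H_{ij}=(d+\eta L)^{-1/2}Z_{ij}\mathbf 1\{Z_{ij}^2\le\eta^3L\}$, with $q=1/\eta$ and $\e=\sqrt\eta$. For small $\eta$, whp $M(s)-H(s)$ is nonsingular for all $s\ge s_0:=1+\sqrt\eta$. It tends to the identity as $s\to\infty$, so it is positive definite at $s_0$.

For $i\in\mathcal T$ we have $\sum_jH_{ij}^2\le1$. Hence $M(s_0)_{ii}\le2$ and $\sum_j|H(s_0)_{ij}-H_{ij}/s_0|\le\eta$. It follows that $\lambda_1(H_{\mathcal T})\le s_0(2+\eta)$. The same argument applies to $-Z$, and so
$$\|Z_{\mathcal T}\|\le(1+\sqrt\eta)(2+\eta)\sqrt{d+\eta L}.$$
This is at most $(1-c)x$ for small $\eta$, because $x^2\ge4(1+c)d$ and $x^2\ge cL$ by \eqref{eq:sizes}.
\end{proof}

Consequently, eigenvectors decay away from the atypical vertices. Let $\phi$ be a unit eigenvector of some $Z_Q$ with eigenvalue $\lambda\ge x-1$. Split $Q$ into its typical part $Q_0$ and its atypical part $Q_1$. In block notation, $\phi_0=\sum_{j\ge0}\lambda^{-j-1}Z_{00}^jZ_{01}\phi_1$, and the $j$th term is supported within distance $j+1$ of $Q_1$. On the event of Lemma \ref{lem:typ}, we thus have
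\begin{equation}\label{eq:decay}
\big\|\phi\,\mathbf 1\{\operatorname{dist}(\cdot,Q_1)>r\}\big\|\le C\,\frac{\|Z_{01}\|}x\,e^{-cr}\qquad(r\ge0).
\end{equation}

\subsection{Connectivity structure near the atypical vertices}

\begin{lemma}\label{lem:geom}
There is an integer $p=p(\eta)$ such that the following hold whp.
\begin{enumerate}
\item $B_{5R}(v)$ is a tree for every atypical $v$.
\item No connected subgraph with at most $R$ vertices contains $p$ atypical vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any $p\ge1$, distinct vertices $v_1,\dots,v_p$, and a graph $\Gamma$ on $[n]$ of maximum degree at most $3p$. We claim that, for large $n$,
\begin{equation}\label{eq:joint}
\P(v_1,\dots,v_p\text{ are atypical}\mid\Gamma\subset G)\le n^{-c_\eta p}.
\end{equation}
Call a pair containing some $v_i$ \emph{special} if it is an edge of $\Gamma$ or joins two of the $v_i$. There are at most $4p^2$ special pairs. If $v_i$ is atypical, then one of two things happens. The first is that the sum of $Y_e^2$ over the special pairs at $v_i$ exceeds $\eta^3L$. The second is that, among the other edges at $v_i$, some squared weight exceeds $\eta^3L$ or the sum of the squared weights differs from $d$ by more than $\eta L/2$.

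If the first happens for at least $p/2$ indices, then a chi-square variable with at most $4p^2$ degrees of freedom exceeds $p\eta^3L/4$. The events of the second kind are independent over $i$, and each has probability at most $n^{-c_\eta}$ by Chernoff's bound. This proves \eqref{eq:joint}.

If (1) fails, an atypical vertex lies on a subgraph consisting of a cycle and an attached path, with at most $10R+1$ vertices. The expected number of such subgraphs with a marked vertex is $n^{o(1)}$. So \eqref{eq:joint} with $p=1$ proves (1).

If (2) fails, take a minimal tree joining the $p$ vertices inside that subgraph. It has at most $R$ vertices and maximum degree at most $p$. The expected number of such trees with $p$ marked vertices is at most $nR^{p+1}(e(1+d))^R=n^{1+o(1)}$. So \eqref{eq:joint} with $p>2/c_\eta$ proves (2).
\end{proof}

We also need the usual comparison with Galton--Watson trees, in a multiplicative form. Fix a bounded number of distinct vertices, a radius $r\le3R+1$, and rooted trees with degrees at most $L^2$. Then
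\begin{equation}\label{eq:compare}
\P\big(\text{the balls of radius $r$ are disjoint and have these shapes}\big)=(1+o(1))\,P_{\rm GW},
\end{equation}
uniformly in the shapes, where $P_{\rm GW}$ is the corresponding probability for independent Galton--Watson trees. Indeed, the balls have $N=n^{o(1)}$ vertices in total. In a breadth-first exploration, each binomial offspring probability equals the Poisson one up to a factor $1+O(NL^4/n)$. The probability that no further edge joins the explored vertices is $1-O(N^2d/n)$. Given the shapes, the weights have the same law in both models.

\subsection{Counting eigenvalues}
Let $\cV(t)$ be the set of vertices $v$ such that $B_R(v)$ is a tree whose root $v$ is a center. Call $v$ \emph{isolated} if $B_{3R+1}(v)$ is a tree with degrees at most $L^2$ and every other vertex within distance $3R$ of $v$ is typical. By Lemma \ref{lem:background}, an isolated vertex of $\cV(t)$ is atypical. Hence two such vertices are more than $3R$ apart, even if they correspond to different values of $t$.

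Let $\mathcal N(s)$ be the number of eigenvalues of $Z$ greater than $s$, and put $\delta=L^{-10}$.

\begin{proposition}\label{prop:count}
Fix $t$ and a small $\eta$. The following hold whp.
\begin{enumerate}
\item Every $v\in\cV(t)$ is isolated and satisfies $V\le D+\eta L$ and $|\deg(v)-k|\le\eta k$.
\item $\lambda_1(Z_{B_R(v)})>x-\delta$ for every $v\in\cV(t)$.
\item $\lambda_1(Z_{[n]\setminus\cV(t)})\le x+\delta$.
\item $\mathcal N(x+\delta)\le|\cV(t)|\le\mathcal N(x-\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v\in\cV(t)$, then $B_R(v)$ contains an atypical vertex by Lemma \ref{lem:background}. So $B_{3R+1}(v)$ is a tree by Lemma \ref{lem:geom}. Part (1) now follows from Proposition \ref{prop:center}, \eqref{eq:compare} and a union bound. The vector $f$ of Lemma \ref{lem:background} then gives (2).

We turn to (3). By Proposition \ref{prop:compete} and \eqref{eq:compare}, whp every vertex whose ball of radius $R$ is a tree, and which is a candidate in it, belongs to $\cV(t)$. Put $Q=[n]\setminus\cV(t)$ and $r=\lfloor L^{1/4}\rfloor$, and suppose that $\lambda_1(Z_Q)>x+\delta$.

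Restrict the top eigenvector of $Z_Q$ to the set $Q'$ of vertices of $Q$ within distance $r$ of an atypical vertex. By \eqref{eq:decay}, its Rayleigh quotient changes by at most $CL^6e^{-cr}<\delta$. So some connected component $T_0$ of $Q'$ has largest eigenvalue greater than $x$.

Now $T_0$ lies in one component of the union of the balls of radius $r$ around the atypical vertices. That component has fewer than $p$ atypical vertices. Otherwise $p$ of them could be joined by a connected subgraph with at most $p(2r+1)<R$ vertices, contrary to Lemma \ref{lem:geom}. Its diameter is therefore less than $R$. Thus, for each $v\in T_0$, the ball $B_R(v)$ is a tree that contains $T_0$ at depths less than $R$. By Corollary \ref{cor:cand}, some $v\in T_0$ is a candidate. Then $v\in\cV(t)$, which contradicts $T_0\subset Q$.

The first inequality in (4) follows from (3) by Cauchy interlacing. The second follows from (2), because the balls $B_R(v)$ for $v\in\cV(t)$ are disjoint and no edge joins two of them.
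\end{proof}

\section{Poisson statistics}\label{s:poisson}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_1<\dots<t_m$. By \eqref{eq:window}, the gaps between the levels $x(t_j)$ are of order $L^{-1/2}$, and so they are much larger than $\delta$.

We first show that whp $\cV(t_1)\supset\dots\supset\cV(t_m)$. Let $v\in\cV(t_{j+1})$. By parts (2) and (3) of Proposition \ref{prop:count}, the ball $B_R(v)$ meets $\cV(t_j)$. The vertices of $\cV(t_j)$ are atypical, and $v$ is the only atypical vertex of this ball. Hence $v\in\cV(t_j)$.

For a nonempty $A\subset[m]$, let $N_A$ be the number of isolated vertices $v$ with $\{j:v\in\cV(t_j)\}=A$. Let $q_A$ be the probability that the root of the Galton--Watson tree is a center for exactly the parameters $t_j$ with $j\in A$. By Proposition \ref{prop:center}, $nq_A$ is bounded. We claim that the mixed factorial moments satisfy
$$\E\prod_AN_A(N_A-1)\cdots(N_A-r_A+1)=\prod_A(nq_A)^{r_A}+o(1).$$
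For the upper bound, the vertices being counted have disjoint balls of radius $R$, so \eqref{eq:compare} applies. For the lower bound, count only the tuples whose balls of radius $3R+1$ are disjoint, and apply \eqref{eq:compare} at that radius. Requiring isolation lowers $q_A$ by only $o(1/n)$. This follows from Proposition \ref{prop:center}(3) and the bound $e^{-L^2}$ on the probability that a given degree exceeds $L^2$.

Along any subsequence on which all $nq_A$ converge, the $N_A$ therefore converge to independent Poisson variables with the limiting means. By the inclusions above, these means vanish unless $A=\{1,\dots,j\}$ for some $j$. By Proposition \ref{prop:center}, $\sum_{A\ni j}nq_A\to e^{-t_j}$. This determines all the means. Together with Proposition \ref{prop:count}(1), it gives
$$\big(|\cV(t_j)|\big)_{j\le m}\longrightarrow\big(\#\{i:\xi_i>t_j\}\big)_{j\le m}\quad\text{in distribution}.$$
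By Proposition \ref{prop:count}(4) and \eqref{eq:window}, for fixed $t$ and $\e>0$ we have whp
\begin{equation}\label{eq:sandwich}
|\cV(t+\e)|\le\#\{i:\lambda_i>0,\ \gamma_n(\lambda_i^2-y_n)>t\}\le|\cV(t-\e)| .
\end{equation}
Letting $\e\to0$ proves the first assertion.

The sets $\cV(t)$ depend only on the squared weights, and $-Z$ has the same law as $Z$. So \eqref{eq:sandwich} also holds for the eigenvalues of $-Z$, with the same sets. Applying both statements along a fine finite grid of values of $t$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Put $S=d\sigma_n$. For fixed $d$ we have $\sigma_n\to\infty$. Hence $\Upsilon(\sigma_n)\to0$, $\theta(\sigma_n)\to\frac12$, $\gamma_n\to\frac12$ and $y_n=S+d+o(1)$. The equation $\Xi(\sigma_n)=1$ becomes
$$S=2L+3(d^2S)^{1/3}-2d-\frac53\log S+\frac23\log d-\log\frac{3\pi}2+o(1).$$
Thus $S=2L+O(L^{1/3})$, and replacing $S$ by $2L$ on the right changes it by $o(1)$. So $y_n=y_n^\circ+o(1)$, and it remains to note that $\P(\xi_1\le t)=\exp(-e^{-t})$.
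\end{proof}

\section{Localization of the leading eigenvectors}\label{s:vec}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Fix $t$ and a small $\eta$. By Theorem \ref{thm:main}, whp no eigenvalue lies within $L^{-2}$ of $x=x(t)$, and the eigenvalues above $x$ are at least $L^{-2}$ apart. By Proposition \ref{prop:count}(4), there are then exactly $|\cV(t)|$ of them.

For $v\in\cV(t)$, let $\Lambda_v>x-\delta$ be the largest eigenvalue of $Z_{B_R(v)}$. Let $\phi_v$ be its unit eigenvector, extended by zero. The vertex $v$ is the only atypical vertex of the ball, and $S_v\le CL$ by Lemma \ref{lem:background}. So \eqref{eq:decay} gives
\begin{equation}\label{eq:localdecay}
\big\|\phi_v\mathbf 1\{\operatorname{dist}(\cdot,v)>r\}\big\|\le Ce^{-cr}.
\end{equation}
In particular, $\|(Z-\Lambda_v)\phi_v\|\le CL^3e^{-cR}$. By the separation of the eigenvalues, $\phi_v$ is within $e^{-cR/2}$ of a unit eigenvector of $Z$ whose eigenvalue exceeds $x$. The vectors $\phi_v$ are orthogonal, so each such eigenvalue arises from exactly one $v$.

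Suppose that $|\cV(t)|\ge i$, and let $v$ be the vertex that corresponds to $\lambda_i$. Then (3) follows from \eqref{eq:localdecay}. By Proposition \ref{prop:count}(1) and Lemma \ref{lem:background}, (1) holds with relative error $O(\eta)$.

For (2), interlacing and Lemma \ref{lem:typ} show that all other eigenvalues of $Z_{B_R(v)}$ are at most $(1-c)x$. The vector $f$ of Lemma \ref{lem:background} satisfies $\|(x-Z_{B_R(v)})f\|\le C\eta x$. Hence $f/\|f\|$ is within $O(\eta)$ of $\pm\phi_v$. By \eqref{eq:masses},
$$\|f\|^2=1+\sum_{r\ge1}\frac\sigma{(\sigma-1)^r}+O(\eta)=\frac{2(\sigma-1)}{\sigma-2}+O(\eta).$$
This gives (2) with error $O(\eta)$. Finally, $\eta$ is arbitrary, and the limiting probability that $|\cV(t)|\ge i$ tends to one as $t\to-\infty$.
\end{proof}

\appendix
\section{Key estimates}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
The function $\psi$ is convex and $\psi(0)=0$. So
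$$K/2-\psi(\theta_0)=\theta_0D-\psi(\theta_0)\ge\tfrac23\big(\theta D-\psi(\theta)\big)=\tfrac23I .$$
Also $\psi(h)/h$ is increasing, so the second claim reduces to $\psi(\theta_0)/\theta_0\le D/(2a^2)$. Put $w=(1-2\theta_0)^{-1/2}\ge1$, so that $w^2=3a^2/(a^2+2)$. Then
$$\frac{\psi(\theta_0)}{\theta_0}=d\,(w^2-1)\frac{2w+1}{(w+1)^2}\le\frac34\,d\,(w^2-1)=\frac{3d(a^2-1)}{2(a^2+2)} .$$
Since $D=d(a-1)(a^2+a+1)$, it suffices that $3a^2(a+1)\le(a^2+2)(a^2+a+1)$. This is equivalent to $a^3(2-a)\le2a+2$, which holds because the left side is at most $27/16$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:load}]
Let $\pi_\ell=\P(U^{(\ell)}=\infty)$. Let $m_\ell$ and $m_\ell'$ be the first and second moments of $U^{(\ell)}$ restricted to the event that it is finite. Define $r_\ell$ by
\begin{equation}\label{eq:expand}
\chi_\ell(z)=1+\frac{m_\ell(z-1)}{2D}+\frac{m_\ell'(z^2-2z-1)}{8D^2}+r_\ell(z).
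\end{equation}
Fix a constant $q<1$ with $d/D\le q$, and put $A=4/(1-q)$. We show by induction on $\ell\le R$ that
\begin{equation}\label{eq:ind}
\pi_\ell\le(2+d)^\ell L^2e^{-2I/3},\qquad|m_\ell|\le A,\qquad m'_\ell\le3d+\sqrt k,\qquad|r_\ell|\le k^{-5/4}\Omega .
\end{equation}
None of the constants below depends on $\ell$.

For $z>K$ we have $\chi_\ell(z)=0$ and $z/a^2\ge ck$. In that range, the bound on $r_\ell$ follows from the bounds on $m_\ell$ and $m'_\ell$. In particular, \eqref{eq:ind} holds for $\ell=0$, and so does \eqref{eq:mgf}. Now assume \eqref{eq:ind} up to level $\ell$. Since $D\asymp ka^2$ and $d\le k$, it implies \eqref{eq:chibound} at level $\ell$.

\smallskip
\textit{Exponential moments.} By the compound Poisson formula,
\begin{equation}\label{eq:cp}
\log\E[e^{hV^{(\ell+1)}};V^{(\ell+1)}<\infty]=\psi(h)+d\int e^{hz}f_0(z)(\chi_\ell(z)-1)\,dz .
\end{equation}
We have $\int e^{\theta z}f_0\Omega\,dz\le Ca$ and $da=k$. So the last term is $O(1)$ for $0\le h\le\theta$, which is \eqref{eq:mgf} at level $\ell+1$. Since $\frac12-\theta_0-\frac1{4a^2}\ge\frac16$, we also have
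\begin{equation}\label{eq:mom}
\int z^je^{hz}f_0(z)\Omega(z)\,dz\le C\qquad(0\le h\le\theta_0,\ 0\le j\le4).
\end{equation}

\smallskip
\textit{The probability of an infinite load.} By \eqref{eq:mgf} at levels $\ell$ and $\ell+1$, and its consequence \eqref{eq:big},
$$\pi_{\ell+1}\le d\pi_\ell+Cde^{-2I/3}+Ce^{-I}.$$
This gives the first bound in \eqref{eq:ind}. That bound implies \eqref{eq:fail}, as $(2+d)^R=e^{o(L)}$.

\smallskip
\textit{The first two moments.} By \eqref{eq:fail} and \eqref{eq:mgf}, the numbers $m_{\ell+1}$ and $m'_{\ell+1}$ differ by $O(n^{-1/2})$ from the moments of $V^{(\ell+1)}$ conditioned to be finite. That variable has mean $d\int zf_0(\chi_\ell-1)\,dz$ and variance $d\int z^2f_0\chi_\ell\,dz$. The first three moments of $f_0$ are $1$, $3$ and $15$. So \eqref{eq:expand} and \eqref{eq:mom} give
\begin{equation}\label{eq:rec}
m_{\ell+1}=\frac dD\,m_\ell+\frac{d\,m_\ell'}{D^2}+O(k^{-1/4}),\qquad m'_{\ell+1}=3d+O(1).
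\end{equation}
Hence $|m_{\ell+1}|\le qA+3+o(1)\le A$ and $m'_{\ell+1}\le3d+\sqrt k$.

\smallskip
\textit{The remainder.} For $-1\le s\le1$ and $z\ge0$,
$$\Big|(1-s)^{1/2}e^{zs/2}-1-\frac{(z-1)s}2-\frac{(z^2-2z-1)s^2}8\Big|\le C(1+z)^3|s|^3(1+e^{zs/2}).$$
This is Taylor's formula for $|s|\le\frac12$, and it is immediate otherwise. We apply it in \eqref{eq:chi} with $s=U^{(\ell+1)}/D$ and $z\le K$.

Put $h=z/(2D)\le\theta_0$, and tilt the finite part of the law of $V^{(\ell+1)}$ by $e^{hV^{(\ell+1)}}$. By \eqref{eq:mom}, the tilted mean is $\psi'(h)+O(1)=O(1+dh)$, and the second and fourth cumulants are $O(d)$. As $dh\le z/a^2$ and $d\le k$, the tilted third absolute moment is at most $Ck^{3/2}(1+z/a^2)^3$. The same holds with no tilt. By \eqref{eq:mgf} and Lemma \ref{lem:cap}, the normalizing constant of the tilt is at most $Ce^{z/(4a^2)}$. Therefore
$$|r_{\ell+1}(z)|\le\pi_{\ell+1}+C\,\frac{(1+z)^3}{D^3}\,k^{3/2}(1+z/a^2)^3e^{z/(4a^2)}\le Ck^{-3/2}\Omega(z)\le k^{-5/4}\Omega(z).$$
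This completes the induction and proves \eqref{eq:fail}--\eqref{eq:chibound}.

\smallskip
\textit{The value at the root.} Since $d/D=1/(\sigma-1)\le q$, iterating \eqref{eq:rec} gives
$$m_{R-1}=\frac3{(\sigma-1)(\sigma-2)}+o(1),\qquad m'_{R-1}=3d+O(1).$$
Take $h=\theta$ and $\ell=R-1$ in \eqref{eq:cp}, and substitute $z=a^2s$. By \eqref{eq:expand}, the last term of \eqref{eq:cp} becomes
\begin{align*}
k\int f_0(s)\big(\chi_{R-1}(a^2s)-1\big)\,ds
&=\frac{k\,m_{R-1}(a^2-1)}{2D}+\frac{k\,m'_{R-1}(3a^4-2a^2-1)}{8D^2}+O(k^{-1/4})\\
&=\Upsilon(\sigma)+o(1).
\end{align*}
This is \eqref{eq:sharpmgf}.
\end{proof}

\end{document}
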